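\documentclass[11pt]{amsart}
\usepackage{amsmath,enumerate,amsthm,amssymb}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Symbolic powers of ideals of finite projective dimension}
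\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a radical ideal of big height $h$ and finite projective dimension in a Noetherian ring containing a field. Hochster and Huneke proved that $I^{(hn)}$ lies in the tight closure of $I^n$. We show that the tight closure cannot be omitted. In characteristic zero there is no uniform containment at all: for every $m$, some three-dimensional complete intersection has a perfect prime $P$ of height two with $P^{(m)}\not\subseteq P^2$. In characteristic $p$ we determine exactly which containments $I^{(m)}\subseteq I^n$ hold for all three-generated perfect radical ideals of height two. The answer depends on the base $p$ digits of $n-1$.
\end{abstract}


\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring and $I$ a radical ideal of big height $h$; i.e., $h$ is the largest height of a minimal prime of $I$. If $R$ is regular, then $I^{(hn)}\subseteq I^n$ for all $n\ge 1$. This is due to Ein, Lazarsfeld and Smith \cite{ELS} and Hochster and Huneke \cite{HH} in equal characteristic, and to Ma and Schwede \cite{MS} and Murayama \cite{Mu} in mixed characteristic. Hochster and Huneke also showed that regularity of the ring can largely be traded for finite projective dimension of the ideal: if $R$ contains a field and $\pd_R R/I<\infty$, then $I^{(hn)}$ is contained in the tight closure of $I^n$ \cite[Theorem 1.1(b)]{HH}. Their argument rests on the theorem of Peskine and Szpiro \cite{PS} that Frobenius preserves finite free resolutions. In characteristic $p$ it gives
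\begin{equation}\label{frobbound}
I^{(h(q-1)+1)}\subseteq I^{[q]}\subseteq I^q\qquad\text{for all } q=p^e,
\end{equation}
with no closure operation and no hypothesis on the singularities of $R$. Later Grifo, Ma and Schwede \cite[Theorem A]{GMS} proved that $I^{(hn-h+1)}\subseteq I^n$ for all $n$ when $\pd_RR/I<\infty$, $R$ is $F$-finite and Gorenstein, and $R/I$ is $F$-pure.

These results raise the question of whether $I^{(hn)}\subseteq I^n$ holds for every radical ideal of finite projective dimension. One may ask, more weakly, whether $I^{(m)}\subseteq I^n$ holds for some $m$ depending only on $h$ and $n$. As far as we know, neither question has been decided. We show that both have a negative answer, and we find the exact bound for the class of ideals in which our examples lie.

For a prime $p$, let $\cC_p$ be the set of nonnegative integers all of whose digits in base $p$ are $0$ or $p-1$. For $j\ge 0$, let $c_p(j)$ be the least element of $\cC_p$ that is at least $j$. Our main result combines Theorems \ref{examples} and \ref{containment}:

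\begin{thm}\label{main} Let $m\ge n\ge 2$ be integers.
\begin{enumerate}[(a)]
\item Let $k$ be a field. Assume that $\chr k=0$, or that $\chr k=p>0$ and $m<n+c_p(n-1)$. Then there exist a three-dimensional local complete intersection domain $R$ with an isolated singularity, essentially of finite type over $k$, and a three-generated prime $P$ of height two such that
$$\pd_R R/P=2\qquad\text{and}\qquad P^{(m)}\not\subseteq P^n.$$
\item Let $R$ be any Noetherian ring of prime characteristic $p$, and let $I$ be a radical ideal which is perfect of grade two and locally generated by three elements. If $m\ge n+c_p(n-1)$, then $I^{(m)}\subseteq I^n$.
\end{enumerate}
\end{thm}

\noindent In particular, the containment $P^{(2n)}\subseteq P^n$ fails in every characteristic other than two: take $n=4$ if $p=3$, and $n=2$ otherwise. The ring in part (a) depends on $m$. There are similar examples in mixed characteristic and in larger height (Remark \ref{mixed} and Corollary \ref{height}). The latter show that the bound furnished by \eqref{frobbound} has the right order of magnitude for all $h\ge2$, $n$ and $p$.

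Part (b) has content for regular rings as well. Harbourne's containment $I^{(2n-1)}\subseteq I^n$ (see \cite{HaHu}) can fail for three-generated ideals of points in the plane \cite{DST,S}, and \eqref{frobbound} gives it when $n$ is a power of $p$. For the ideals in part (b) we obtain it whenever $n-1\in\cC_p$, and so for all $n$ in characteristic two (Corollary \ref{harbourne}). We do not know whether $I^{(hn)}\subseteq I^n$ holds for all radical ideals of finite projective dimension in characteristic two.

The examples are easy to write down. Let $X$ be a $3\times 2$ matrix of variables, $G=k[X]$, and $J$ the ideal of $2\times 2$ minors of $X$. Suppose $\chr k\neq 2,3$, and cut $G$ down by three generic linear combinations of the cubes of the six variables. Then $J$ becomes a prime $P$ of projective dimension one with $P^{(4)}\not\subseteq P^2$ (Example \ref{cubics}).

Seceleanu \cite{S} tested containments for three-generated ideals of points by comparing the resolutions of their powers, and this method was developed further for regular rings in \cite{G} and \cite{GHM}. We use a version of it that is valid over any Noetherian ring. In this version the ring enters only through one local cohomology module, usually not finitely generated. The problem thus becomes one about arbitrary $G$-modules, and its answer reflects the behavior of $H^3_J(G)$. Hochster observed, using the Reynolds operator of $\mathrm{SL}_2$, that this module is nonzero in characteristic zero, whereas it vanishes in characteristic $p$ by \cite{PS}; see \cite{BS} and \cite{LSW}. Raicu, Weyman and Witt \cite{RWW} proved that in characteristic zero the maps $\Ext^3_G(G/J^n,G)\to\Ext^3_G(G/J^m,G)$ are even injective, and Kenkel \cite{K} compared the local cohomology of the rings $G/J^n$ in characteristic zero and $p$. In characteristic $p$ we have to decide exactly when these maps become zero. We do so by bounding the denominators of the Reynolds operator in one direction, and by an induction on base $p$ digits in the other.

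Section 2 contains the criterion for containment, and Section 3 a nonvanishing result for the operator that appears in it. Parts (a) and (b) of Theorem \ref{main} are proved in Sections 4 and 5, respectively.

\section{Symbolic powers of ideals of minors}

All rings are commutative and Noetherian. For an ideal $I$ of $R$, the symbolic power $I^{(m)}$ is the contraction to $R$ of $I^mR_W$, where $W$ is the complement of the union of the primes in $\Ass R/I$. The unit ideal has infinite grade.

Throughout this section $X=(x_{ij})$ is a $3\times 2$ matrix with entries in $R$. Put
$$\Delta_1=x_{21}x_{32}-x_{31}x_{22},\quad \Delta_2=x_{31}x_{12}-x_{11}x_{32},\quad \Delta_3=x_{11}x_{22}-x_{21}x_{12}.$$
Let $I=(\Delta_1,\Delta_2,\Delta_3)$, and let $\fa$ be the ideal generated by the entries of $X$. Let $z=z_1,z_2,z_3$ be variables, and set
$$\ell_j=x_{1j}z_1+x_{2j}z_2+x_{3j}z_3\qquad (j=1,2).$$
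The substitution $z_i\mapsto\Delta_i$ sends $\ell_1$ and $\ell_2$ to zero. A direct computation gives
\begin{equation}\label{cross}
z_i\Delta_{i'}-z_{i'}\Delta_i\in(\ell_1,\ell_2)R[z]\qquad\text{for all } i,i'.
\end{equation}
For $\gamma\in\mathbb N^3$ we use the multi-index notation $z^\gamma$, $\Delta^\gamma$ and $|\gamma|$.

\begin{defn} For an arbitrary $R$-module $M$, let $M[z]_d$ be the module of forms of degree $d$ in $z$ with coefficients in $M$, and put
$$K_d(M)=\{\Phi\in M[z]_d\mid \ell_1\Phi=\ell_2\Phi=0\}.$$
\end{defn}

\noindent Thus $K(M)=\bigoplus_d K_d(M)$ is a graded module over $R[z]/(\ell_1,\ell_2)$, and it is zero in negative degrees. We will often use that each $z_i$ is a non-zero-divisor on $M[z]$.

\begin{lemma}\label{tau} There is a unique $R[z]$-linear map $\tau:K(M)\to K(M)$ of degree $-1$ such that $z_i\tau\Phi=\Delta_i\Phi$ for $i=1,2,3$. If $|\gamma|=j$, then $z^\gamma\tau^j\Phi=\Delta^\gamma\Phi$. In particular, $\tau^j\Phi=0$ if and only if $\Delta_3^j\Phi=0$.
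\end{lemma}
\begin{proof}
Let $\Phi\in K_d(M)$. By \eqref{cross} we have $z_1\Delta_3\Phi=z_3\Delta_1\Phi$. Hence every term of $\Delta_3\Phi$ involves $z_3$, and $\Delta_3\Phi=z_3\Psi$ for a unique $\Psi\in M[z]_{d-1}$. Cancelling $z_3$ from the equations $z_3\ell_j\Psi=0$ and $z_3z_i\Psi=z_i\Delta_3\Phi=z_3\Delta_i\Phi$ shows that $\Psi\in K_{d-1}(M)$ and $z_i\Psi=\Delta_i\Phi$. Put $\tau\Phi=\Psi$. The remaining assertions follow at once.
\end{proof}

\begin{defn} The matrix $X$ is \emph{admissible} if $\grade I\ge 2$ and $\grade\fa\ge 3$.
\end{defn}

\begin{lemma}\label{radical} If $\grade I\ge 2$ and $I$ is radical, then $X$ is admissible.
\end{lemma}
\begin{proof}
Suppose that a prime $\fq\supseteq\fa$ has $\depth R_\fq\le 2$. By the Hilbert-Burch theorem \cite[Theorem 1.4.17]{BrH}, $(R/I)_\fq$ has projective dimension two. The Auslander-Buchsbaum formula then shows that $\depth R_\fq=2$ and $\fq\in\Ass R/I$. As $I$ is radical, $\fq R_\fq=IR_\fq\subseteq\fa^2R_\fq\subseteq\fq^2R_\fq$. So $R_\fq$ is a field, a contradiction.
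\end{proof}

The next result is well known (cf.\ \cite{S} and \cite{G}). We give the short proof, since we need it over an arbitrary ring.

\begin{prop}\label{resolution} If $X$ is admissible, then for each $m\ge 1$ the complex
$$\mathbf C(m):\quad 0\to R[z]_{m-2}\xrightarrow{\binom{-\ell_2}{\ell_1}}R[z]_{m-1}^{\oplus 2}\xrightarrow{(\ell_1\ \ell_2)}R[z]_m\xrightarrow{z_i\mapsto\Delta_i}R\to 0$$
is a free resolution of $R/I^m$.
\end{prop}
\begin{proof}
Clearly $\operatorname{H}_0(\mathbf C(m))=R/I^m$. Suppose the complex is not acyclic. After localizing at a prime minimal in the support of the higher homology, we may assume that $(R,\fm)$ is local and that $\operatorname{H}_i(\mathbf C(m))$ has finite length for all $i>0$. If $\fa\subseteq\fm$, then $\depth R\ge 3$, and $\mathbf C(m)$ is acyclic by the acyclicity lemma \cite[Lemme I.1.8]{PS}.

Otherwise some entry of $X$ is a unit. Invertible row and column operations on $X$ do not change $\mathbf C(m)$ up to isomorphism, so we may assume
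$$X=\begin{pmatrix}1&0\\0&r\\0&s\end{pmatrix}.$$
Then $\ell_1=z_1$, $\ell_2=rz_2+sz_3$ and $(\Delta_1,\Delta_2,\Delta_3)=(0,-s,r)$. Therefore $\mathbf C(m)$ is quasi-isomorphic to
$$0\to R[z_2,z_3]_{m-1}\xrightarrow{\ell_2}R[z_2,z_3]_m\to R\to 0.$$
As $\grade(r,s)\ge 2$, either $(r,s)=R$ or $r,s$ is a regular sequence. In both cases this is the standard resolution of $R/(r,s)^m$. So $\mathbf C(m)$ is acyclic, a contradiction.
\end{proof}

We can now state the criterion on which both parts of Theorem \ref{main} depend.

\begin{prop}\label{criterion} Suppose $X$ is admissible, and let $M=H^3_\fa(R)$. There are isomorphisms $I^{(m)}/I^m\cong K_{m-2}(M)$, for $m\ge 1$, under which the natural maps $I^{(m+1)}/I^{m+1}\to I^{(m)}/I^m$ correspond to $\tau$. Consequently, for $m\ge n\ge 1$,
$$I^{(m)}\subseteq I^n\quad\text{if and only if}\quad \tau^{m-n}K_{m-2}(M)=0.$$
\end{prop}
\begin{proof}
We first show that $I^{(m)}/I^m=H^0_\fa(R/I^m)$. Since $\pd_RR/I\le 2$ and $\grade\fa\ge 3$, no associated prime of $R/I$ contains $\fa$. Hence $\fa$ meets $W$, and $(I^m:\fa^\infty)\subseteq I^{(m)}$. Now let $\fq\supseteq I$ be a prime not containing $\fa$. As in the preceding proof, $IR_\fq$ is generated by a regular sequence of length two, so $(R/I^m)_\fq$ has projective dimension two for every $m$. Thus $\fq\in\Ass R/I^m$ if and only if $\depth R_\fq=2$, if and only if $\fq\in\Ass R/I$. It follows that every associated prime of $R/(I^m:\fa^\infty)$ lies in $\Ass R/I$, which gives the reverse inclusion.

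Write $C_i$ for the terms of $\mathbf C(m)$, and let $Z$ be the image of $C_2\to C_1$. Since $H^i_\fa(R)=0$ for $i<3$, the connecting homomorphisms give
$$H^0_\fa(R/I^m)\cong H^1_\fa(I^m)\cong H^2_\fa(Z)\cong\ker\bigl(H^3_\fa(C_3)\to H^3_\fa(C_2)\bigr)=K_{m-2}(M).$$
These isomorphisms are natural with respect to maps of resolutions.

Multiplication by $z_3$ in homological degrees $1,2,3$ and by $\Delta_3$ in degree $0$ is a chain map $\mathbf C(m)\to\mathbf C(m+1)$. It lifts the map $R/I^m\to R/I^{m+1}$ given by multiplication by $\Delta_3$, so the latter induces multiplication by $z_3$ from $K_{m-2}(M)$ to $K_{m-1}(M)$. Let $\sigma:K_{m-1}(M)\to K_{m-2}(M)$ be induced by the surjection $R/I^{m+1}\to R/I^m$. The composite $R/I^{m+1}\to R/I^m\to R/I^{m+1}$ is multiplication by $\Delta_3$. Hence $z_3\sigma\Phi=\Delta_3\Phi$ for all $\Phi$, and $\sigma=\tau$.
\end{proof}

\section{A nonvanishing result for the operator $\tau$}

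In this section $X$ is a matrix of variables. We begin with an integral form of the Reynolds operator of $\mathrm{SL}_2$.

\begin{lemma}\label{reynolds} For each $d\ge 0$ there is a $\mathbb Q$-linear map $\phi_d:\mathbb Q[X]_{2d}\to\mathbb Q[z]_d$ with the following properties:
\begin{enumerate}[(a)]
\item $\sum_{i=1}^3z_i\phi_d(x_{ij}g)=0$ for all $g\in\mathbb Q[X]_{2d-1}$ and $j=1,2$.
\item $\phi_d(g)=0$ if $g$ is a monomial in which some variable has exponent greater than $d$.
\item $\phi_d\bigl(\Delta_3^{d-b}(x_{11}x_{22})^b\bigr)=z_3^d/(b+1)$ for $0\le b\le d$.
\item $\lcm(1,2,\dots,d+1)\cdot\phi_d(g)\in\mathbb Z[z]$ for all $g\in\mathbb Z[X]_{2d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in\mathbb C[X]$ put
$$\rho(g)(X)=\int_{\mathrm{SU}(2)}g(XU)\,dU,$$
where $dU$ is the Haar probability measure. The polynomial $\rho(g)$ is invariant under $\mathrm{SU}(2)$, and hence under $\mathrm{SL}_2(\mathbb C)$. By the first fundamental theorem of invariant theory \cite{W} it lies in $\mathbb C[\Delta]=\mathbb C[\Delta_1,\Delta_2,\Delta_3]$. The map $\rho$ is $\mathbb C[\Delta]$-linear and preserves the degree in each row of $X$.

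The $\Delta_i$ are algebraically independent over every field, because they specialize to $-rt,-s,r$ at the matrix with rows $(1,0)$, $(0,r)$, $(t,s)$. So for $g$ of degree $2d$ there is a unique form $\phi_d(g)\in\mathbb C[z]_d$ with $\rho(g)=\phi_d(g)(\Delta)$. Moreover, the inclusion $\mathbb Z[\Delta]\subseteq\mathbb Z[X]$ stays injective modulo every prime. Its cokernel is therefore torsion-free, and $\mathbb Z[X]\cap\mathbb C[\Delta]=\mathbb Z[\Delta]$.

We prove (d) first; it also shows that $\phi_d$ is defined over $\mathbb Q$. Write
$$U=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad |\alpha|^2+|\beta|^2=1.$$
If $g\in\mathbb Z[X]_{2d}$, then $g(XU)$ is a $\mathbb Z[X]$-linear combination of monomials of degree $2d$ in $\alpha,\bar\alpha,\beta,\bar\beta$. Such a monomial has integral zero unless it equals $|\alpha|^{2i}|\beta|^{2(d-i)}$ for some $i$. Since $|\alpha|^2$ is uniformly distributed on $[0,1]$, the integral in that case is
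$$\int_0^1t^i(1-t)^{d-i}\,dt,$$
an integer combination of $1,\frac12,\dots,\frac1{d+1}$. Thus $\lcm(1,\dots,d+1)\rho(g)$ lies in $\mathbb Z[X]\cap\mathbb C[\Delta]=\mathbb Z[\Delta]$, and (d) follows.

Substituting $\Delta$ for $z$ in the sum in (a) gives $\rho\bigl(g\sum_i\Delta_ix_{ij}\bigr)=0$. This proves (a). Invariance of $dU$ under the diagonal matrices shows that $\rho$ kills every monomial whose degrees in the two columns differ, and this implies (b). For (c), note that $\rho((x_{11}x_{22})^b)$ does not involve the third row, so it is a constant multiple of $\Delta_3^b$. Evaluating at a matrix whose first two rows form the identity shows that the constant is $\int|\alpha|^{2b}\,dU=1/(b+1)$. Now multiply by $\Delta_3^{d-b}$.
\end{proof}

Let $k$ be a field, $G=k[X]$, and $\fn$ the ideal generated by the variables. Let $E=\bigoplus_s\Hom_k(G_s,k)$, the injective hull of $G/\fn$. An element $\Phi\in E[z]_d$ is the same as a $k$-linear map $G\to k[z]_d$ that vanishes on $G_s$ for $s\gg0$. We extend $\Phi$ to a $k[z]$-linear map $G[z]\to k[z]$. Then $(f\Phi)(g)=\Phi(fg)$ for $f,g\in G[z]$. In particular, $\Phi\in K_d(E)$ if and only if $\Phi$ vanishes on the ideal $(\ell_1,\ell_2)$.

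\begin{prop}\label{nonvanishing} Let $m\ge n\ge 2$. Assume that $\chr k=0$, or that $\chr k=p>0$ and $m<n+c_p(n-1)$. Then $\tau^{m-n}K_{m-2}(E)\neq 0$.
\end{prop}
\begin{proof}
Suppose $\chr k=0$ and let $d=m-2$. Let $\Phi$ be the map induced by $\phi_d$ on $G_{2d}$, extended by zero in the other degrees. By Lemma \ref{reynolds}(a) and (c), $\Phi\in K_d(E)$ and $\Phi(\Delta_3^d)=z_3^d$. Thus $\tau^{m-2}\Phi\neq0$, and so $\tau^{m-n}\Phi\neq 0$.

Now suppose $\chr k=p$, and let $c=c_p(n-1)$. It suffices to treat the case $m=n+c-1$, since the other cases follow by applying a power of $\tau$ to the element we find. Let $p^e$ be the largest power of $p$ dividing $c$, and put $q=p^{e+1}$. Then
$$c=A+q-p^e,\qquad\text{where } A\in\cC_p \text{ and } q\mid A.$$
The integer $A+p^e-1$ belongs to $\cC_p$ and is less than $c$. By the definition of $c$ it is less than $n-1$. Hence
\begin{equation}\label{degree}
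m-2=n+c-3\ge 2A+q-2.
\end{equation}

Let $d=q-2$. The largest power of $p$ dividing $\lcm(1,\dots,q-1)$ is $p^e$. By Lemma \ref{reynolds}(d), the map $p^e\phi_d$ is defined over $\mathbb Z_{(p)}$. Reducing it modulo $p$ and extending by zero, we obtain an element $\Phi\in K_d(E)$ which vanishes on $G_s$ for $s\neq 2d$. By Lemma \ref{reynolds}(b), $\Phi$ vanishes on $\fn^{[q]}G[z]$. By Lemma \ref{reynolds}(c) with $b=p^e-1$,
$$\Phi(g_0)=z_3^d,\qquad\text{where } g_0=\Delta_3^{q-p^e-1}(x_{11}x_{22})^{p^e-1}.$$

To account for $A$, we translate $\Phi$ by the matrix
$$Y=(y_{ij})=\begin{pmatrix}z_3&0\\0&z_3\\-z_1&-z_2\end{pmatrix}.$$
Define $\Psi(g)=\Phi(g(X+Y))$ for $g\in G_{2d+2A}$, and let $\Psi$ vanish in the other degrees. Only the part of $g(X+Y)$ of degree $2d$ in $X$ contributes, and this part has degree $2A$ in $z$. So $\Psi\in E[z]_{d+2A}$. Since $\sum_iz_iy_{ij}=0$, for $g\in G_{2d+2A-1}$ we have
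$$\Psi(\ell_jg)=\sum_iz_i\Phi\bigl((x_{ij}+y_{ij})g(X+Y)\bigr)=\Phi\bigl(\ell_j\cdot g(X+Y)\bigr)=0.$$
Thus $\Psi\in K_{2A+q-2}(E)$. Since $q$ divides $A$,
$$\Delta_3(X+Y)^A\equiv\Delta_3(Y)^A=z_3^{2A}\pmod{\fn^{[q]}G[z]}.$$
The part of $g_0(X+Y)$ of degree $2d$ in $X$ is $g_0$. Therefore
$$\Psi(\Delta_3^Ag_0)=z_3^{2A}\Phi(g_0(X+Y))=z_3^{2A+d}\neq 0.$$
As $\Delta_3^Ag_0$ is a multiple of $\Delta_3^{c-1}$, we conclude that $\Delta_3^{c-1}\Psi\neq0$. By \eqref{degree}, we can multiply $\Psi$ by a power of $z_3$ to obtain an element of $K_{m-2}(E)$. This element is not killed by $\tau^{c-1}=\tau^{m-n}$.
\end{proof}

\section{A non-containment theorem for perfect primes}

We keep the notation $k$, $G$, $\fn$ and $E$ of Section 3, and write $J=(\Delta_1,\Delta_2,\Delta_3)G$. The ring $G/J$ is a Cohen-Macaulay domain of dimension four \cite[Theorem 7.3.1]{BrH}, and it is regular away from $\fn$. Let $x_1,\dots,x_6$ be the entries of $X$ in some order, and let $w=(w_{i\nu})$ be a $3\times 6$ matrix of new variables. For an integer $N\ge 1$ put
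$$f_i=\sum_{\nu=1}^6w_{i\nu}x_\nu^N\quad(i=1,2,3),\qquad B=G[w]/(f_1,f_2,f_3).$$

\begin{lemma}\label{generic} The sequence $f_1,f_2,f_3$ is regular on $G[w]$ and on $(G/J)[w]$. The ring $B$ is a complete intersection domain which is regular away from $\fn B$. The ideals $JB$ and $\fn B$ are prime, of heights two and three. In particular, $X$ is admissible over $B$ and $\pd_BB/JB=2$.
\end{lemma}
\begin{proof}
Let $D$ be $G$ or $G/J$, let $\delta=\dim D\ge 4$, and put $D'=D[w]/(f_1,f_2,f_3)$. After inverting $x_\nu$, the equation $f_i=0$ can be solved for $w_{i\nu}$. So $D'_{x_\nu}$ is a polynomial ring in $15$ variables over the regular domain $D_{x_\nu}$. The six open sets obtained in this way have a point in common. Hence $\Spec D'\setminus V(\fn)$ is regular and irreducible of dimension $\delta+15$.

The closed set $V(\fn)=\Spec k[w]$ has dimension $18$, while every component of $\Spec D'$ has dimension at least $\delta+15\ge 19$. So $\Spec D'$ is irreducible of dimension $\delta+15$. It follows that $f_1,f_2,f_3$ is a regular sequence on the Cohen-Macaulay ring $D[w]$. Thus $D'$ is Cohen-Macaulay and generically reduced, and hence a domain. The domains $B$, $B/JB$ and $B/\fn B$ have dimensions $21$, $19$ and $18$, which gives the heights. The last assertion follows from Proposition \ref{resolution}.
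\end{proof}

We now prove part (a) of Theorem \ref{main}.

\begin{thm}\label{examples} Let $m\ge n\ge 2$. Assume that $\chr k=0$, or that $\chr k=p>0$ and $m<n+c_p(n-1)$. Let $R=B_{\fn B}$ and $P=JR$. Then $R$ is a three-dimensional local complete intersection domain with an isolated singularity, and $P$ is a prime of height two with $\pd_RR/P=2$. If $N$ is sufficiently large, then $P^{(m)}\not\subseteq P^n$, and $(JB)^{(m)}\not\subseteq(JB)^n$ in $B$.
\end{thm}
\begin{proof}
The first assertions are contained in Lemma \ref{generic}. By Proposition \ref{nonvanishing} there is $\Phi\in K_{m-2}(E)$ with $\tau^{m-n}\Phi\neq0$. Choose $N$ so large that $x_\nu^N\Phi=0$ for all $\nu$.

Let $T$ be the localization of $k(w)[X]$ at the ideal of the variables $X$, so that $R=T/(f_1,f_2,f_3)$. The injective hull of the residue field of $T$ is $E_T=E\otimes_kk(w)$. The maximal ideal $\fm$ of $R$ is generated by the entries of $X$. Since $R$ is Gorenstein of dimension three,
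$$H^3_\fm(R)\cong E_R(R/\fm)\cong\{v\in E_T\mid f_1v=f_2v=f_3v=0\}.$$
By the choice of $N$, the coefficients of $\Phi$ lie in this submodule of $E_T$. Hence $\Phi$ defines an element of $K_{m-2}(H^3_\fm(R))$ that is not killed by $\tau^{m-n}$. Proposition \ref{criterion} gives $P^{(m)}\not\subseteq P^n$. Symbolic powers of primes commute with localization, so the containment fails in $B$ too.
\end{proof}

\begin{example}\label{cubics} Suppose $\chr k=0$ or $\chr k\ge m$, where $m\ge2$. By Lemma \ref{reynolds}, the map $\phi_{m-2}$ defines an element $\Phi\in K_{m-2}(E)$ with $\tau^{m-2}\Phi\neq0$ and $x_\nu^{m-1}\Phi=0$ for all $\nu$. So $N=m-1$ suffices in the proof above, and then $P^{(m)}\not\subseteq P^2$. For $m=4$, the ring $R$ is defined by three generic diagonal cubics in six variables.
\end{example}

\begin{remark}\label{mixed} There is no uniform containment in mixed characteristic either. Fix $m$ and a prime $p$, and take $N=m-1$. Let $B_0$ be the localization of $\mathbb Z[X,w]/(f_1,f_2,f_3)$ at $(p,X,w)$. By Lemma \ref{generic} over $\mathbb F_p$, the sequence $p,f_1,f_2,f_3$ is regular and generates a prime ideal, both in $\mathbb Z[X,w]_{(p,X,w)}$ and in its quotient by $(\Delta_1,\Delta_2,\Delta_3)$. Hence $B_0$ is a local complete intersection domain of mixed characteristic, and $P_0=(\Delta_1,\Delta_2,\Delta_3)B_0$ is a prime of height two. By the Hilbert-Burch theorem $\pd B_0/P_0=2$. The ring $R$ of Example \ref{cubics} for $k=\mathbb Q$ is a localization of $B_0$, so $P_0^{(m)}\not\subseteq P_0^2$.
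\end{remark}

We next pass to larger heights. The construction in part (b) below imitates that of star configurations (cf.\ \cite{BH}), with copies of the prime $JB$ in place of hyperplanes.

\begin{cor}\label{height} Let $h\ge 2$ and $n\ge 2$.
\begin{enumerate}[(a)]
\item If $\chr k=0$, then for every $m$ there is a prime $Q$ of height $h$ and finite projective dimension, in a complete intersection domain of finite type over $k$, such that $Q^{(m)}\not\subseteq Q^2$.
\item Suppose $\chr k=p$, and let $q$ be the least power of $p$ with $q\ge n$. Then there is a radical ideal $I$ of finite projective dimension, in a complete intersection domain of finite type over $k$, such that all minimal primes of $I$ have height $h$ and
$$I^{(\lfloor h/2\rfloor q)}\not\subseteq I^n.$$
\end{enumerate}
\end{cor}
\begin{proof}
Let $I$ be a radical ideal of finite projective dimension in a ring $S$, and let $v\in I^{(m)}\setminus I^n$. The ideal $(I,y)$ of $S[y]$ is again radical of finite projective dimension, and the heights of its minimal primes are larger by one. Moreover $v\in(I,y)^{(m)}$, and setting $y=0$ shows that $v\notin(I,y)^n$. So (a) follows from Theorem \ref{examples}, and in (b) we may assume that $h=2s$ is even.

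Since $q/p\le n-1<q$, we have $c_p(n-1)\ge q-q/p$, and so $q<n+c_p(n-1)$. By Theorem \ref{examples} we can choose $B$ and $Q=JB$ with an element $u\in Q^{(q)}\setminus Q^n$. Lemma \ref{generic} holds over every field, so $B$ and $B/Q$ are geometrically integral over $k$. Fix $r\ge s$ with $r>n(s-1)$. Let $S$ be the tensor product over $k$ of $r$ copies of $B$, and let $Q_i\subseteq S$ be the extension of $Q$ from the $i$th factor. For each subset $\sigma\subseteq\{1,\dots,r\}$ with $s$ elements, $Q_\sigma=\sum_{i\in\sigma}Q_i$ is a prime of height $2s$. Put
$$I=\bigcap_{|\sigma|=s}Q_\sigma,\qquad F_j=\sum_{|\theta|=j}\ \prod_{i\in\theta}Q_i.$$

Choose a decomposition $B=Q\oplus V$ of vector spaces. Then $S=\bigoplus_\theta S_\theta$, where $\theta$ runs over the subsets of $\{1,\dots,r\}$, and $S_\theta$ is the tensor product having $Q$ in the positions in $\theta$ and $V$ elsewhere. The ideal $Q_\sigma$ is the sum of the $S_\theta$ with $\theta\cap\sigma\neq\emptyset$, and $F_j$ is the sum of the $S_\theta$ with $|\theta|\ge j$. Hence $I=F_{r-s+1}$. Also, each $S$-module $F_j/F_{j+1}$ is a direct sum of tensor products over $k$ of copies of $Q$ and $B/Q$. Tensoring finite projective resolutions shows that these have finite projective dimension. Thus $\pd_SS/I<\infty$.

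Let $v=u\otimes\dots\otimes u$. At the prime $Q_\sigma$, each of the $s$ factors of $v$ indexed by $\sigma$ lies in $Q_\sigma^qS_{Q_\sigma}$. So $v\in I^{(sq)}$. On the other hand, $I^n$ is a sum of ideals $Q_1^{a_1}\cdots Q_r^{a_r}$ with
$$a_1+\dots+a_r=n(r-s+1)>(n-1)r.$$
In each of these some $a_i$ is at least $n$, so $I^n\subseteq Q_1^n+\dots+Q_r^n$. The image of $v$ in $S/(Q_1^n+\dots+Q_r^n)=(B/Q^n)^{\otimes r}$ is nonzero. Hence $v\notin I^n$.
\end{proof}

Let $\mu$ be the least integer such that $I^{(\mu)}\subseteq I^n$ for all radical ideals of big height $h$ and finite projective dimension in rings of characteristic $p$. With $q$ as in Corollary \ref{height}(b), that result and \eqref{frobbound} give
$$\lfloor h/2\rfloor\,q<\mu\le h(q-1)+1.$$
Taking $n=q/p+1$ with $q$ large, we see that $I^{(hn)}\subseteq I^n$ fails for some $I$ and $n$ whenever $p\lfloor h/2\rfloor>h$. This covers all $h\ge2$ and all odd $p$, except for $h=p=3$.

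\section{Proof of the containments}

It remains to prove part (b) of Theorem \ref{main}. We first recall the proof of \eqref{frobbound}, which is due to Hochster and Huneke.

\begin{lemma}[{cf.\ \cite[Lemmas 2.2 and 2.4]{HH}}]\label{pigeon} Let $R$ have characteristic $p$, and let $I$ be a radical ideal of big height $h$ with $\pd_RR/I<\infty$. Then $I^{(h(q-1)+1)}\subseteq I^{[q]}$ for all $q=p^e$.
\end{lemma}
\begin{proof}
By \cite[Th\'eor\`eme I.1.7]{PS}, Frobenius takes a minimal free resolution of $(R/I)_\fq$ to one of $(R/I^{[q]})_\fq$, for every prime $\fq$. The Auslander-Buchsbaum formula then gives $\Ass R/I^{[q]}=\Ass R/I$. So we may localize at a minimal prime of $I$. Now $I$ is the maximal ideal and has finite projective dimension, so $R$ is regular and $I$ has at most $h$ generators. A monomial of degree $h(q-1)+1$ in these generators is divisible by the $q$th power of one of them.
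\end{proof}

Let $G=\mathbb F_p[X]$, where $X$ is a matrix of variables, and let $J=(\Delta_1,\Delta_2,\Delta_3)$. Lemma \ref{pigeon} gives
\begin{equation}\label{JP}
J^{2p-1}\subseteq(\Delta_1^p,\Delta_2^p,\Delta_3^p).
\end{equation}
The next proposition is proved for all $G$-modules at once, which allows us to twist by Frobenius in the inductive step.

\begin{prop}\label{vanishing} Let $c\in\cC_p$ and let $M$ be any $G$-module. Then $\tau^cK_d(M)=0$ for all $d<2c$.
\end{prop}
\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Suppose $c>0$ and write
$$c=pb+\epsilon,\qquad\text{where } \epsilon\in\{0,p-1\},\ b\in\cC_p \text{ and } b<c.$$
Multiplying by a power of $z_3$, we may assume that $d=2c-1$.

Let $\mathbf 1=(1,1,1)$. Define a $G$-linear map $\Lambda:M[z]\to M[z]$ by
$$\Lambda\bigl(vz^{p\beta+(p-1)\mathbf 1}\bigr)=vz^\beta\qquad(v\in M,\ \beta\in\mathbb N^3),$$
and $\Lambda(vz^\alpha)=0$ for all other exponents $\alpha$. Then $\Lambda(z_i^p\Psi)=z_i\Lambda(\Psi)$ for all $\Psi$. We claim that
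\begin{equation}\label{claim}
\Delta_3^{pb}\Lambda(\Psi)=0\qquad\text{for all }\Psi\in K_t(M)\text{ with } t<2pb+3p-3.
\end{equation}
To see this, let $M'$ be $M$ regarded as a $G$-module via Frobenius. Applying $\Lambda$ to the equation $\ell_j^p\Psi=0$ gives $\bigl(\sum_ix_{ij}^pz_i\bigr)\Lambda(\Psi)=0$. Thus $\Lambda(\Psi)\in K(M')$. If it is nonzero, it is homogeneous of degree $(t-3p+3)/p<2b$. By the inductive hypothesis for $M'$ and Lemma \ref{tau}, it is killed by $\Delta_3^b$ acting on $M'$. This is the action of $\Delta_3^{pb}$ on $M$, so \eqref{claim} holds.

Now let $\Phi\in K_{2c-1}(M)$. Every term of $\tau^c\Phi$ is detected by $\Lambda$ after multiplication by a suitable monomial $z^\gamma$ with $\gamma\in\{0,\dots,p-1\}^3$. So it suffices to show that $\Lambda(z^\gamma\tau^c\Phi)=0$ for each such $\gamma$. Put $\Psi=z^\gamma\tau^\epsilon\Phi$. By Lemma \ref{tau},
$$z_3^b\Lambda(z^\gamma\tau^c\Phi)=\Lambda(z_3^{pb}\tau^{pb}\Psi)=\Delta_3^{pb}\Lambda(\Psi).$$
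We must therefore prove that $\Delta_3^{pb}\Lambda(\Psi)=0$. The degree of $\Psi$ is $2pb+|\gamma|+\epsilon-1$. If $|\gamma|+\epsilon<3p-2$, we are done by \eqref{claim}.

Since $|\gamma|\le 3p-3$, the remaining case is $\epsilon=p-1$ and $|\gamma|\ge 2p-1$. Write $\gamma=\gamma_0+\gamma_1+\gamma_2$ in $\mathbb N^3$ with $|\gamma_1|=p-1$ and $|\gamma_2|=p$. Then $|\gamma_0|\le p-2$, and $\Psi=z^{\gamma_0}\Delta^{\gamma_1}z^{\gamma_2}\Phi$ by Lemma \ref{tau}. By \eqref{JP}, $\Delta^{\gamma_1+\gamma_2}=\sum_ig_i\Delta_i^p$ for some $g_i\in G$. Hence the form
$$\Delta^{\gamma_1}z^{\gamma_2}-\sum_ig_iz_i^p\in G[z]_p$$
vanishes under the substitution $z_i\mapsto\Delta_i$. By Proposition \ref{resolution} it lies in $(\ell_1,\ell_2)$, so it kills $\Phi$. Consequently $\Psi=\sum_ig_iz_i^pz^{\gamma_0}\Phi$, and
$$\Lambda(\Psi)=\Bigl(\sum_ig_iz_i\Bigr)\Lambda(z^{\gamma_0}\Phi).$$
The degree of $z^{\gamma_0}\Phi$ is at most $(p-2)+(2pb+2p-3)<2pb+3p-3$. Applying \eqref{claim} to $z^{\gamma_0}\Phi$ completes the proof.
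\end{proof}

\begin{thm}\label{containment} Let $R$ be a Noetherian ring of prime characteristic $p$. Let $I$ be a radical ideal which is perfect of grade two and locally generated by three elements. Then $I^{(n+c_p(n-1))}\subseteq I^n$ for all $n\ge 1$.
\end{thm}
\begin{proof}
The containment can be checked at the maximal ideals containing $I$, so we may assume that $R$ is local. Then $R/I$ has a resolution
$$0\to R^2\to R^3\to R\to 0,$$
not necessarily minimal. Since $I$ has grade two, the Hilbert-Burch theorem shows that $I$ is the ideal of maximal minors of a $3\times2$ matrix. This matrix is admissible by Lemma \ref{radical}. Let $\fa$ be the ideal of its entries, and regard $M=H^3_\fa(R)$ as a $G$-module by sending the variables to these entries.

Let $c=c_p(n-1)$ and $m=n+c$. As $n-1\le c$, we have $m-2<2c$. By Proposition \ref{vanishing}, $\tau^{m-n}K_{m-2}(M)=0$. Hence $I^{(m)}\subseteq I^n$ by Proposition \ref{criterion}.
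\end{proof}

Together with Theorem \ref{examples}, this determines when the containments of Harbourne and of Ein, Lazarsfeld and Smith hold for this class of ideals.

\begin{cor}\label{harbourne} Fix a prime $p$ and an integer $n\ge2$, and let $I$ range over the ideals in Theorem \ref{containment}, in all Noetherian rings of characteristic $p$.
\begin{enumerate}[(a)]
\item $I^{(2n-1)}\subseteq I^n$ for all $I$ if and only if $n-1\in\cC_p$.
\item $I^{(2n)}\subseteq I^n$ for all $I$ if and only if $n-1\in\cC_p$ or $n\in\cC_p$.
\end{enumerate}
In particular, both containments hold for every $n$ if $p=2$, and each fails for infinitely many $n$ if $p$ is odd.
\end{cor}
\begin{proof}
By Theorem \ref{main}, the two containments hold for all $I$ exactly when $c_p(n-1)\le n-1$ and $c_p(n-1)\le n$, respectively. Every nonnegative integer lies in $\cC_2$. If $p$ is odd and $n=p^e+1$ with $e\ge1$, then neither $n-1$ nor $n$ lies in $\cC_p$.
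\end{proof}

\end{document}
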